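\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\genus}{\approx}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\gg}{\mathfrak{g}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Genus Integration and Stokes' Formula]{Genus Integration, Extended Monodromy\\ and Stokes' Formula}
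\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras and Fernandes proved that the genus integration of a transitive Lie algebroid with trivial holonomy is smooth exactly when its extended monodromy is discrete, and exactly when its abelianization has an abelian integration. We give a short proof, which uses neither the Crainic--Fernandes integrability theorem nor the ordinary monodromy. The charts of the genus integration are read off from a Stokes formula for small loops. The same argument also gives a smoothness criterion for arbitrary holonomy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every Lie algebroid $A\to M$ has a {\bf Weinstein groupoid} $\cG(A)$, whose arrows are $A$-paths modulo $A$-homotopies. Crainic and Fernandes \cite{CF} showed that $\cG(A)$ is a Lie groupoid precisely when certain monodromy groups, defined by spheres in the leaves of $A$, are uniformly discrete. Contreras and Fernandes \cite{CoF} later allowed the square that carries an $A$-homotopy to have handles. The resulting quotient $\cG_g(A)$ is the {\bf genus integration} of $A$. Their first result is an analogue of the Hurewicz theorem:

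\begin{theorem}[\cite{CoF}]
\label{thm:hurewicz}
For every Lie algebroid $A$, the morphism $\cG(A)\to\cG_g(A)$ is the quotient by the commutator subgroups of the isotropy groups. In other words, it is the abelianization of $\cG(A)$ in the category of sets.
\end{theorem}

Their main result decides when $\cG_g(A)$ is smooth. A transitive algebroid $A\to L$, with isotropy bundle $\gg_L$, has an {\bf abelianization} $A^\ab=A/[\gg_L,\gg_L]$. The isotropy bundle of $A^\ab$ is canonically flat, and its holonomy is called the {\bf holonomy} of $A$. When this is trivial, the periods of the curvature of $A^\ab$ form the {\bf extended monodromy groups} $\cN_x^\ext(A)$, a notion that originates in \cite{CFM}.

\begin{theorem}[\cite{CoF}]
\label{thm:main}
For a transitive Lie algebroid $A\to L$ whose holonomy is trivial, these three conditions are equivalent:
\begin{enumerate}[(a)]
\item $\cG_g(A)$ is smooth;
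\item the groups $\cN^\ext_x(A)$ are discrete;
\item some Lie groupoid with abelian isotropy groups integrates $A^\ab$.
\end{enumerate}
When they hold, the Lie algebroid of $\cG_g(A)$ is isomorphic to $A^\ab$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The proof in \cite{CoF} has three stages. It first replaces $A$ by $A^\ab$, by finding the kernel of $\cG(A)\to\cG(A^\ab)$. It then shows that the kernel $K$ of the natural map $\gg_x^\ab\to\cG_g(A)$ equals $\cN_x^\ext(A)$, by cutting surfaces into polygons and solving the homotopy equation on them. Finally, it compares extended and ordinary monodromy and applies the integrability theorem of \cite{CF}, so as to present $\cG_g(A)$ as a quotient of a smooth Weinstein groupoid.

Our proof does without the first and third stages. Of the second it keeps only the inclusion $K\subset\cN^\ext_x(A)$, which is one application of Stokes' formula. It rests on two observations:
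\begin{itemize}
\item In $\cG_g(A)$, the class of a small $A$-loop is given by the integral of a $1$-form. When $K$ is discrete, this formula displays a source fiber as a principal bundle with connection, whose Atiyah algebroid is $A^\ab$.
\item The reverse inclusion $\cN^\ext_x(A)\subset K$ is not needed. The implication (c) $\Rightarrow$ (b) is the elementary fact that curvature has integral periods, and it closes the circle of implications.
\end{itemize}
Apart from the definitions of $\cG(A)$ and $\cG_g(A)$, we use only textbook facts about Lie groups, principal bundles and singular homology.

With one more remark, the argument applies to any holonomy. Let $V$ be the largest quotient of $\gg_x^\ab$ on which the holonomy acts trivially. Then $A^\ab$ has a corresponding quotient $TL\oplus V$, whose curvature is a closed $V$-valued $2$-form $\omega$.

\begin{theorem}
\label{thm:general}
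For any transitive Lie algebroid $A\to L$, these three conditions are equivalent:
\begin{enumerate}[(a)]
\item $\cG_g(A)$ is smooth;
\item the periods of $\omega$ form a discrete subgroup of $V$;
\item some Lie groupoid with abelian isotropy groups integrates $TL\oplus V$.
\end{enumerate}
When they hold, the Lie algebroid of $\cG_g(A)$ is isomorphic to $TL\oplus V$.
\end{theorem}

For non-trivial holonomy, the criteria of \cite[Section 5.2]{CoF} either concern the pullback of $A$ to its holonomy cover or assume integrability. We have not found Theorem \ref{thm:general} in the literature.

Several of our ingredients have a long history. Principal bundles with prescribed curvature were built from spaces of paths by Iglesias \cite{Ig} (see also \cite{IZ}) and by Crainic \cite{Cr}. Closest in spirit is the work of Meinrenken \cite{Me}, who adapted the reconstruction of a bundle from its holonomy \cite{Ba} to obtain an elementary proof of the Crainic--Fernandes theorem for transitive algebroids. The lifting of homotopies in Lemma \ref{lem:stokes} is the one that defines the monodromy in \cite{CF}, and related integral formulas appear in \cite{CF,Cr,CoF}. The integrality of periods goes back to Weil and Kostant \cite{We,Ko}, and we prove it with the holonomy cochain familiar from \cite{CS}. Our contribution is to apply these ideas directly to $\cG_g(A)$. Abelianizations of non-transitive algebroids, which we do not discuss, are studied by Xiao \cite{Xi}.

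Section 2 recalls the genus integration. To keep the note self-contained it includes a proof of Theorem \ref{thm:hurewicz}, whose idea is that of \cite{CoF}. Section 3 recalls the extended monodromy and proves (c) $\Rightarrow$ (b). Section 4 completes the proof of Theorem \ref{thm:main} and then proves Theorem \ref{thm:general}.

\section{Genus integration}

Let $A\to M$ be a Lie algebroid with anchor $\rho$, and let $I=[0,1]$. An {\bf $A$-path} is a smooth path $a:I\to A$ whose base path $\gamma$ satisfies $\dot\gamma=\rho(a)$. We write $0_x$ for the zero path at $x$. As in \cite{CoF}, we reparameterize paths and homotopies so that they vanish to all orders at the end-points. This changes none of the classes or integrals below. The space $P(A)$ of $A$-paths carries the $C^1$-topology.

\begin{definition}
Let $\Sigma$ be an oriented surface obtained by adding finitely many handles to the interior of $I\times I$. An {\bf $A$-homology} from $a_0$ to $a_1$ is a Lie algebroid morphism $h:T\Sigma\to A$ that restricts to $a_0$ along the lower side, to $a_1$ along the upper side, and to zero along the vertical sides. If there are no handles, $h$ is an {\bf $A$-homotopy}.
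\end{definition}

Gluing squares shows that these notions define equivalence relations $\genus$ and $\sim$ on $P(A)$, compatible with concatenation. The quotients are the groupoids
\[ \cG_g(A)=P(A)/\genus,\qquad \cG(A)=P(A)/\sim. \]
We call $\cG_g(A)$ {\bf smooth} if, with the quotient topology, it admits the structure of a Lie groupoid. One may also require the projection from $P(A)$ to be a submersion; our proof covers both readings.

A Lie algebroid morphism $h:TS\to A$ takes a path $c$ in $S$ to the $A$-path $h\circ\dot c$, and takes homotopies to $A$-homotopies. It therefore induces a morphism $h_*:\Pi_1(S)\to\cG(A)$ on the fundamental groupoid of $S$.

\begin{proof}[Proof of Theorem \ref{thm:hurewicz}]
The morphism $\cG(A)\to\cG_g(A)$ is onto and is the identity on objects. So we must show that its kernel at $x$ is the commutator subgroup of $\cG(A)_x$.

If $h:T\Sigma\to A$ is an $A$-homology from $a$ to $0_x$, then the class of $a$ in $\cG(A)$ is $h_*(\partial\Sigma)$. This is a product of commutators, because $\partial\Sigma$ is one in $\pi_1(\Sigma)$.

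Conversely, let $a_1,a_2$ be $A$-loops at $x$. Attach two interlaced, untwisted bands to the lower side of a square, and round the new corners. The result is a square with one handle. Its lower side runs along the first band, then along the second, and then along each of them backwards. Put $h=0_x$ on the original square and $h=a_i(t)\,\d t$ on the $i$-th band, where $t$ is the coordinate along the band. Since the $a_i$ vanish to all orders at the end-points, $h$ is a smooth morphism. It is an $A$-homology from the commutator of $a_1$ and $a_2$ to $0_x$.
\end{proof}

From now on, $[a]$ denotes the class of $a$ in $\cG_g(A)$.

\section{Extended monodromy}
\label{sec:monodromy}

Let $A\to L$ be a transitive Lie algebroid over a connected manifold, and fix $x\in L$. Choose a splitting $\sigma:TL\to A$ of the anchor and put
\[ \nabla_X\xi=[\sigma X,\xi],\qquad R(X,Y)=[\sigma X,\sigma Y]-\sigma[X,Y], \]
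where $\xi$ is a section of $\gg_L=\Ker\rho$. By the Jacobi identity, $\nabla$ acts by derivations, its curvature is $\ad R$, and $\d^\nabla R=0$. Hence $\nabla$ induces a flat connection on $\gg_L^\ab=\gg_L/[\gg_L,\gg_L]$, which does not depend on $\sigma$. Until Section \ref{sec:holonomy} we assume that its holonomy is trivial.

Let $V=\gg_x^\ab$. Projection to $\gg_L^\ab$, followed by parallel transport to $x$, is a map $\theta:\gg_L\to V$. It is linear and onto on each fiber, it kills brackets, and $\theta(\nabla\xi)=\d(\theta\xi)$. We extend it to $\theta:A\to V$ by setting $\theta\circ\sigma=0$. The form
\[ \omega:=-\theta\circ R\in\Omega^2(L,V) \]
is closed, and $(\rho,\theta)$ identifies $A^\ab$ with $TL\oplus V$, equipped with the bracket
\begin{equation}
\label{eq:bracket}
[(X,v),(Y,w)]=\big([X,Y],\,X(w)-Y(v)-\omega(X,Y)\big).
\end{equation}

\begin{definition}
The {\bf extended monodromy group} $\cN^\ext_x(A)$ is the group of periods
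\[ \Per(\omega)=\Big\{\int_c\omega:[c]\in H_2(L,\Z)\Big\}\subset V. \]
\end{definition}

This is the group defined in \cite{CoF}, once the vector space $V$ is identified with its $1$-connected Lie group. It is countable, and parallel transport identifies the groups obtained at different base points.

We will need the equation for morphisms in terms of $\sigma$. A bundle map $h:TS\to A$ that covers $f:S\to L$ and is compatible with the anchors has the form $h=\sigma\circ\d f+\beta$, with $\beta\in\Omega^1(S,f^*\gg_L)$. It is a Lie algebroid morphism if and only if it satisfies the Maurer--Cartan equation
\begin{equation}
\label{eq:MC}
\d^\nabla\beta+\tfrac12[\beta,\beta]+f^*R=0.
\end{equation}
Applying $\theta$ gives $\d(\theta\circ h)=f^*\omega$. So for a morphism defined on a compact oriented surface we have {\bf Stokes' formula}:
\begin{equation}
\label{eq:stokes}
\int_{\partial S}\theta\circ h=\int_S f^*\omega.
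\end{equation}
For an $A$-path $a$ we write $\int_a\theta:=\int_0^1\theta(a(t))\,\d t$.

Recall also that a transitive Lie groupoid is the gauge groupoid $(Q\times Q)/T$ of any source fiber $Q$, which is a principal bundle for the isotropy group $T$. Its Lie algebroid is $TQ/T$ (see \cite{Ma}). Suppose that $T$ is abelian with Lie algebra $V$. A connection form $\alpha$ on $Q$ identifies $TQ/T$ with $TL\oplus V$. Since
\[ \alpha([X,Y])=X(\alpha(Y))-Y(\alpha(X))-\d\alpha(X,Y), \]
the resulting bracket is \eqref{eq:bracket} exactly when $\alpha$ has curvature $\omega$.

\begin{proposition}
\label{prop:periods}
If a Lie groupoid with abelian isotropy groups integrates the algebroid \eqref{eq:bracket}, then $\Per(\omega)$ is discrete.
\end{proposition}

\begin{proof}
The groupoid is transitive because $L$ is connected. Let $Q$ be its source fiber and $T$ its isotropy group at $x$, so that $TQ/T=TL\oplus V$. The generators of the $T$-action are invariant vector fields, and they commute with all invariant vector fields. By \eqref{eq:bracket}, they are the constant sections $(0,v)$. Hence the projection to $V$ is a connection form on $Q$, with curvature $\omega$.

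Pick a point $q_y$ in each fiber of $Q$, with no continuity requirement. For a smooth path $\gamma$ in $L$, define $\tau(\gamma)\in T$ by the rule that parallel transport takes $q_{\gamma(0)}$ to $q_{\gamma(1)}\tau(\gamma)$. As $T$ is abelian, $\tau$ extends to a homomorphism on smooth singular $1$-chains. If $\Delta$ is a smooth $2$-simplex, then $\tau(\partial\Delta)$ is the holonomy around its boundary. Trivializing the pullback of $Q$ to the simplex and applying Stokes' theorem, we get
\[ \tau(\partial\Delta)=\exp\Big(-\int_\Delta\omega\Big). \]
Therefore $\exp(-\int_c\omega)=\tau(\partial c)=1$ for every $2$-cycle $c$. So $\Per(\omega)$ lies in the kernel of $\exp:V\to T$, which is discrete.
\end{proof}

\section{Smooth genus integrations}

The groupoid $\cG_g(A)$ is transitive, since $\sigma$ lifts paths in $L$ to $A$-paths. By Theorem \ref{thm:hurewicz} its isotropy groups are abelian. Conjugation therefore identifies all of them canonically with
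\[ H:=\cG_g(A)_x, \]
and with this identification the elements of $H$ commute with all arrows.

\subsection{The trivial holonomy case}
We first compute the classes of paths in $\gg_x$, and then those of contractible loops.

\begin{lemma}
\label{lem:phi}
There is a continuous homomorphism $\phi:V\to H$ such that $[a]=\phi(\int_a\theta)$ for every path $a$ in $\gg_x$. Its kernel $K$ is contained in $\Per(\omega)$.
\end{lemma}

\begin{proof}
Let $G$ be the $1$-connected Lie group with Lie algebra $\gg_x$. Its right-invariant Maurer--Cartan form is a Lie algebroid morphism $\mu:TG\to\gg_x\subset A$. For $g\in G$ put $\psi(g)=[\mu\circ\dot c]$, where $c$ is a path from $1$ to $g$. This is well defined because $G$ is $1$-connected, and it is a homomorphism $G\to H$ because $\mu$ is invariant.

The homomorphism $\chi:G\to V$ integrating $\theta|_{\gg_x}$ is onto, and its kernel is the commutator subgroup of $G$: both are the connected subgroup with Lie algebra $[\gg_x,\gg_x]$. Since $H$ is abelian, $\psi=\phi\circ\chi$ for a homomorphism $\phi:V\to H$. Every path $a$ in $\gg_x$ equals $\mu\circ\dot c$ for some $c$ starting at $1$. From $\d\chi=\theta\circ\mu$ we get $\chi(c(1))=\int_a\theta$, and the formula follows.

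Choose a linear right inverse $j:V\to\gg_x$ of $\theta$ and a bump function $b$ on $I$ with integral $1$. Then $\phi(v)=[b\,j(v)]$, so $\phi$ is continuous. If $v\in K$, there is an $A$-homology from $b\,j(v)$ to $0_x$. Its base map $f:\Sigma\to L$ sends $\partial\Sigma$ to $x$, and so defines a class in $H_2(L,\Z)$. By \eqref{eq:stokes}, $v=\int_\Sigma f^*\omega\in\Per(\omega)$.
\end{proof}

\begin{lemma}
\label{lem:stokes}
Let $a$ be an $A$-loop, based at any point. Let $f:I\times I\to L$ be a smooth free homotopy of loops from the base loop of $a$ to the constant loop at $x$. Then
\[ [a]=\phi\Big(\int_a\theta-\int_{I\times I}f^*\omega\Big). \]
\end{lemma}

\begin{proof}
Let $u(t,\eps)\in\gg_{f(t,\eps)}$ solve the linear ordinary differential equation
\[ \nabla_\eps u=R(\partial_tf,\partial_\eps f),\qquad u(t,0)=a(t)-\sigma(\partial_tf(t,0)). \]
This equation is \eqref{eq:MC} for $\beta=u\,\d t$, so $h=\sigma\circ\d f+u\,\d t$ is a morphism. It restricts to $a$ along the lower side, to a path $a'$ in $\gg_x$ along the upper side, and to one and the same $A$-path $c$ along both vertical sides. The square is simply connected, so $[c][a]=[a'][c]$. That is, $[a]=[a']$ in $H$. By \eqref{eq:stokes} we have $\int_{a'}\theta=\int_a\theta-\int f^*\omega$, and Lemma \ref{lem:phi} finishes the proof.
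\end{proof}

The lemma has two consequences. First, $A$-loops at $x$ with homotopic base loops agree modulo $\phi(V)$. So $H/\phi(V)$ is a quotient of $\pi_1(L,x)$, and is countable.

Second, let $U\subset L$ be a coordinate ball on which $\omega=\d\lambda$. For an $A$-path $a$ with base path $\gamma$ in $U$, write $\int_a(\theta-\lambda):=\int_a\theta-\int_\gamma\lambda$. If $a$ is a loop, choose $f$ to shrink $\gamma$ to a point inside $U$ and then move that point to $x$. Then $\int f^*\omega=\int_\gamma\lambda$, and so
\begin{equation}
\label{eq:small}
[a]=\phi\Big(\int_a(\theta-\lambda)\Big)\qquad\text{for every $A$-loop $a$ over $U$.}
\end{equation}
This formula provides the charts.

\begin{proposition}
\label{prop:charts}
If $K$ is discrete, then $\cG_g(A)$ is a Lie groupoid with Lie algebroid \eqref{eq:bracket}, and the projection $P(A)\to\cG_g(A)$ is a submersion.
\end{proposition}

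\begin{proof}
Make $H$ into a Lie group by declaring $\phi(V)\simeq V/K$ to be an open subgroup. It has countably many components, its Lie algebra is $V$, and its exponential map is $\phi$. The group $H$ acts freely on the set $Q=\s^{-1}(x)$, and the orbits are the fibers of $\t:Q\to L$.

For each pair $(U,\lambda)$ as above, pick $q\in Q$ over a point $y_0\in U$ and define a section $e:U\to Q$ by
\[ e(y)=[a]\,q\,\phi\Big(-\int_a(\theta-\lambda)\Big), \]
where $a$ is an $A$-path over $U$ from $y_0$ to $y$. By \eqref{eq:small}, the choice of $a$ is irrelevant. It follows that every $A$-path $a$ over $U$, with base path $\gamma$, satisfies
\begin{equation}
\label{eq:transport}
[a]\,e(\gamma(0))=e(\gamma(1))\,\phi\Big(\int_a(\theta-\lambda)\Big).
\end{equation}
Let $e'$ be the section attached to $(U',\lambda')$, and write $e'=ek$ with $k:U\cap U'\to H$. Comparing \eqref{eq:transport} for $e$ and for $e'$, we find
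\[ k(\gamma(1))=k(\gamma(0))\,\phi\Big(\int_\gamma(\lambda'-\lambda)\Big) \]
for every path $\gamma$ in $U\cap U'$. Hence $k$ is smooth and $\lambda'=\lambda+k^{-1}\d k$. This says that the sections $e$ make $Q$ into a smooth principal $H$-bundle, and that the forms $\lambda$ are the local expressions of a connection on $Q$. Its curvature is $\omega$. The map $(q',q)\mapsto q'q^{-1}$ identifies $\cG_g(A)$ with the gauge groupoid $(Q\times Q)/H$. So $\cG_g(A)$ is a Lie groupoid, with Lie algebroid \eqref{eq:bracket}.

It remains to examine the projection. Let $\hol(\gamma)$ be parallel transport along $\gamma$, viewed as an arrow of the gauge groupoid. For $\gamma$ in $U$, it takes $e(\gamma(0))$ to $e(\gamma(1))\,\phi(-\int_\gamma\lambda)$. Subdividing an arbitrary $A$-path and applying \eqref{eq:transport} to each piece, we obtain
\[ [a]=\hol(\gamma)\,\phi\Big(\int_a\theta\Big). \]
The right-hand side is a smooth function of $a$, even on the Banach manifold of $A$-paths of class $C^1$. Using cut-off functions, we can place any $a$ in a smooth finite-dimensional family of $A$-paths in which the end-points of $\gamma$ move freely and in which, with $\gamma$ fixed, $\int_a\theta$ moves freely (add paths in $\gg_L$). These are the base and fiber directions of $\cG_g(A)\to L\times L$. So the projection is a submersion, with local sections through every point. In particular it is continuous and open, and the manifold topology is the quotient topology.
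\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (a) and (b) implies that $K$ is discrete. For (b), this is clear from $K\subset\Per(\omega)$. If (a) holds, points of $\cG_g(A)$ are closed, so $K$ is a closed subgroup of $V$. It is countable, because $\Per(\omega)$ is, and hence it is discrete.

If $K$ is discrete, Proposition \ref{prop:charts} shows that $\cG_g(A)$ is smooth and integrates $A^\ab$. Its isotropy groups are abelian, so (a), (c) and the last assertion of the theorem all hold.

Finally, (c) implies (b) by Proposition \ref{prop:periods}.
\end{proof}

\begin{remark}
Although we did not need it, the equality $K=\Per(\omega)$ of \cite{CoF} also follows, whether or not these groups are discrete. Pick $q_y\in\s^{-1}(x)$ over each $y\in L$, and define $\tau(\gamma)\in H$ by $[\sigma\circ\dot\gamma]\,q_{\gamma(0)}=q_{\gamma(1)}\tau(\gamma)$. Lemma \ref{lem:stokes} gives $\tau(\partial\Delta)=\phi(-\int_\Delta\omega)$ for every smooth $2$-simplex $\Delta$. As in Proposition \ref{prop:periods}, it follows that $\phi$ kills all periods.
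\end{remark}

\subsection{The non-trivial holonomy case}
\label{sec:holonomy}

We now allow any holonomy. For a loop $\ell$ at $x$, let $P_\ell$ denote $\nabla$-parallel transport along $\ell$, both on $\gg_x$ and on $\gg^\ab_x$. Put
\[ W=\sum_\ell\,(1-P_\ell)\,\gg_x^\ab,\qquad V=\gg_x^\ab/W. \]
Parallel transport to $x$ is well defined modulo $W$. It gives a map $\theta:\gg_L\to V$ with the properties listed in Section \ref{sec:monodromy}, and we extend $\theta$ and define $\omega$ as we did there. Now $(\rho,\theta)$ exhibits $TL\oplus V$, with the bracket \eqref{eq:bracket}, as a quotient of $A^\ab$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Only the existence of $\phi$ needs a further argument. The proof of Lemma \ref{lem:phi} yields a homomorphism $\phi:\gg_x^\ab\to H$, and we must show that it kills $W$.

Let $a$ be a path in $\gg_x$ and $\ell$ a loop at $x$. Construct $h$ as in the proof of Lemma \ref{lem:stokes}, using $f(t,\eps)=\ell(\eps)$. The differential equation becomes $\nabla_\eps u=0$, so the upper side is $P_\ell\circ a$, and we get $[a]=[P_\ell\circ a]$ in $H$. Hence $\phi\circ P_\ell=\phi$, and $\phi$ descends to $V$. The rest of the proof of Theorem \ref{thm:main} applies unchanged, with $TL\oplus V$ in place of $A^\ab$.
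\end{proof}

\begin{example}
Let $A$ be the Atiyah algebroid of a principal $\mathrm{O}(2)$-bundle over $L$ with connected total space. The holonomy contains $-1$, so $V=0$. Thus $\cG_g(A)$ is smooth and integrates $TL$, although $A^\ab=A$. This agrees with the computation over $\mathbb{RP}^2$ in \cite[Section 5.2]{CoF}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} J.~W.~Barrett, \emph{Holonomy and path structures in general relativity and Yang--Mills theory}, Internat. J. Theoret. Phys. \textbf{30} (1991), 1171--1215.

\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem{CoF} I.~Contreras and R.~L.~Fernandes, \emph{Genus integration, abelianization and extended monodromy}, Int. Math. Res. Not. IMRN (2021); arXiv:1805.12043.

\bibitem{Cr} M.~Crainic, \emph{Prequantization and Lie brackets}, J. Symplectic Geom. \textbf{2} (2004), 579--602.

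\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{CFM} M.~Crainic, R.~L.~Fernandes and D.~Mart\'{\i}nez Torres, \emph{Regular Poisson manifolds of compact types}, Ast\'erisque \textbf{413} (2019).

\bibitem{Ig} P.~Iglesias, \emph{La trilogie du moment}, Ann. Inst. Fourier \textbf{45} (1995), 825--857.

\bibitem{IZ} P.~Iglesias-Zemmour, \emph{Geometric quantization by paths, Part II: The general case}, arXiv:2512.24627.

\bibitem{Ko} B.~Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. \textbf{170}, Springer, 1970, 87--208.

\bibitem{Ma} K.~C.~H.~Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, London Math. Soc. Lecture Note Ser. \textbf{213}, Cambridge University Press, 2005.

\bibitem{Me} E.~Meinrenken, \emph{On the integration of transitive Lie algebroids}, Enseign. Math. \textbf{67} (2021), 423--454.

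\bibitem{We} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\bibitem{Xi} S.~Xiao, \emph{Abelianization of Lie algebroids and Lie groupoids}, arXiv:2405.17617.

\end{thebibliography}

\end{document}
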